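# DELAY-INDUCED HYPERCHAOS OF ARBITRARY ORDER AND STRANGE ATTRACTORS IN THE NON-IDEAL SYSTEM "TANK WITH LIQUID–ELECTRIC MOTOR"

Claude

*Autonomous unpublished manuscript*

**Abstract**

The non-ideal system "tank with liquid–electric motor" with two delays is considered without any approximation of the delays. For every tank and every positive total delay, motor parameters are found at which the system has an ergodic invariant measure with arbitrarily many positive Lyapunov exponents and arbitrarily large Hausdorff dimension. Power-law lower bounds for both quantities are obtained. The motor can be chosen so that all trajectories of the undelayed system tend to equilibria. Strange attractors created by the delay are obtained on an explicit interval of delays. All proofs are analytical.

**1. Introduction.** Resonant sloshing in a rigid cylindrical tank is described by amplitude equations for two conjugate modes [1, 2]. When the tank is shaken by a motor of limited power, the waves act back on the shaft, and the system is non-ideal in the sense of Sommerfeld and Kononenko [3]. Krasnopolskaya and Shvets [4] found numerically that this interaction produces chaotic regimes.

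Seit-Dzhelil and Shvets [5, 6] took into account the delays in the action of the motor on the tank and in the reverse action. In [6] the delay equations are replaced by ordinary ones in two ways: by a Taylor truncation of order five, and by a chain of auxiliary equations. Computations with these models show chaotic attractors caused by the delay. The truncated model also shows an attractor with two positive Lyapunov exponents. A delayed pendulum–motor system is studied in [7]. To our knowledge, neither chaos nor hyperchaos has been proved for the delayed tank–motor equations themselves.

For other delay equations, chaos has been proved with specially constructed nonlinearities [8]. A recent computer-assisted proof for the Mackey–Glass equation [9] uses a periodic orbit with one unstable multiplier. Growth of the dimension with the delay was observed numerically by Farmer [10].

We prove that in the exact tank–motor system the order of hyperchaos is unbounded at every positive delay. Three known ideas enter the construction: the Fresnel asymptotics of passage through resonance [11], the coding of orbits by integer windings of a large phase [12], and regimes with several pulses per delay interval [13]. Strange attractors are then obtained from the theory of nilpotent singularities [18, 19].

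**2. Statement of the problem.** In the notation of [6], put

$$z_j=p_j+iq_j,\quad a=-\alpha>0,\quad k=-N_1>0,\quad N=N_3,\quad \mu=\mu_1,$$

and let $E=|z_1|^2+|z_2|^2$, $M=p_1q_2-p_2q_1$. The system is

$$\begin{aligned}
\dot z_1&=\big[-a+i\big(\beta(t-\delta)+\tfrac A2E\big)\big]z_1+BMz_2+i,\\
\dot z_2&=\big[-a+i\big(\beta(t-\delta)+\tfrac A2E\big)\big]z_2-BMz_1,\\
\dot\beta&=N-k\beta-\mu q_1(t-\rho).
\end{aligned}\tag{1}$$

Here $z_1,z_2$ are the mode amplitudes and $\beta$ measures the shaft speed. The constants $A,B,a$ describe the tank, and $k,N,\mu$ describe the motor.

Replacing $\beta(t)$ by $\beta(t+\rho)$ turns the delays $(\delta,\rho)$ into $(h,0)$, where $h=\delta+\rho$. We use this form, with phase space $\mathbb C^2\times C[-h,0]$. Since

$$\dot E=-2aE+2q_1,\tag{2}$$

the semiflow has a bounded absorbing set, and hence a compact global attractor [14].

**Theorem 1.** *There is an absolute constant $\gamma>0$ with the following property. Fix $A,B\in\mathbb R$, $a,k>0$ and $0<m<2/(\pi a)$. Let $\mu=mN^2$, with $N>0$ sufficiently large.*

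*(i) For every $h\in[N^{-\gamma},N^{\gamma}]$, the global attractor of (1) carries an ergodic invariant probability measure of positive entropy. This measure has at least $hN^{2\gamma}$ positive Lyapunov exponents, counted with multiplicity, and Hausdorff dimension at least $hN^{2\gamma}$.*

*(ii) If $k=2a$ and $h=0$, every trajectory of (1) tends to an equilibrium.*

Any fixed $h>0$ falls under (i) for large $N$, and both bounds then tend to infinity with $N$.

By a strange attractor we mean a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent.

**Theorem 2.** *Let $A>0\ge B$, $c=1/(2a)$ and $0<h<\sqrt2\,c$. Put*

$$u=\tfrac h2+\sqrt{c^2-h^2/4}-c,$$

*and suppose that $u(A-4a^3)>4a^2$. Then for some $\mu_1>0$, $N_1<0$, $N_3<0$ system (1) has a strange attractor. Its trajectories lie in a region of $\mathbb R^5$ such that every trajectory of the undelayed system that stays there tends to an equilibrium.*

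For the tank of [6] we have $A=1.12$, $B=-1.531$, $a=0.026$, and it suffices that $u>0.00242$. The function $u(h)$ increases on $(0,\sqrt2\,c)$, and $u(0.005)>0.00249$. So Theorem 2 applies for all $0.005\le h\le27$. This range includes every delay at which chaos is reported in [6].

We do not prove that the measure of Theorem 1 attracts typical initial data. Neither theorem concerns the particular motor parameters used in [6].

**3. Repeated passage through resonance (the first mechanism of chaotization).** On the invariant subspace $z_2=0$, put $\varepsilon=N^{-1/2}$, $z_1=\varepsilon Z$, $\beta=Nv$. Then

$$\dot Z=\big(-a+i\varepsilon^{-2}y+\tfrac i2A\varepsilon^2|Z|^2\big)Z+i\varepsilon^{-1},\qquad \dot v=1-kv-mQ,\tag{3}$$

where $y(t)=v(t-h)$ and $Q=\varepsilon^{-1}\operatorname{Im}Z$. The function $w=v+\frac m2|Z|^2$ satisfies

$$\dot w=1-2aw+(2a-k)v=1-kw+m\big(\tfrac k2-a\big)|Z|^2.\tag{4}$$

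We look for solutions in which $v$ is close to a sawtooth. When $y$ rises through zero, the liquid passes through resonance and $v$ drops by an amount that depends on the phase of $Z$. We first impose the required phases artificially. We then move the teeth so that every artificial rotation becomes a whole number of turns.

*Conventions.* Put

$$n=\lceil10hN^{2\gamma}\rceil,\qquad L=\frac h{n+1/4},\qquad K=\max(n,1/L),\qquad \eta=K^{-8},\qquad\lambda=\varepsilon^{1/5}.$$

As $N\to\infty$ we have $n\to\infty$, $L\to0$ and $K\le12N^{3\gamma}$. The letter $C$ denotes constants depending only on the fixed parameters.

The symbol $O(X)$ denotes a quantity bounded by $CK^pX$, and $o(1)$ means $O(\varepsilon^{p'})$. Here $p,p'>0$ are absolute constants, and the bounds are uniform in time and in the sequence $d$ introduced below. Only finitely many such exponents occur. We fix $\gamma$ so small that the powers of $K$ are absorbed by the positive powers of $\varepsilon$ with which they are compared. In particular, every $o(1)$ is less than $\eta^2$ in modulus for large $N$.

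*The sawtooth.* Let $g(t)=(1-e^{-kt})/k$, so that $\dot g=1-kg$. For $d\in\mathcal D=[-\eta,\eta]^{\mathbb Z}$ define

$$s_0=\tfrac38L,\qquad s_{j+1}=s_j+L+d_j,\qquad t_j=s_{j-n}+h,$$

and let $V(t)=g(t-s_j)$ for $t_{j-1}\le t<t_j$. With $\Sigma_j=d_{j-1}+\dots+d_{j-n}$,

$$t_j-s_j=\tfrac14L-\Sigma_j,\qquad s_{j+1}-t_j=\tfrac34L+\Sigma_j+d_j.\tag{5}$$

Write $t=t_j+xL$. For $|x|<1/2$ we obtain

$$V(t-h)\approx\begin{cases}Lx,&x<1/4,\\ L(x-1),&x>1/4,\end{cases}\qquad V(t-2h)\approx L\big(x-\tfrac14\big).\tag{6}$$

Both the values and the jump times in (6) are accurate to within $CL^2$. The jumps occur at the times $t_i+h$, where $x\approx1/4$, and $t_i+2h$, where $x\approx\pm1/2$.

*The controlled motion.* Set $v=V$ for $t\le0$ and $Z=0$ for $t<0$. Choose $Z(0)>0$ so that $w(0)=1/(2a)$. For $t>0$ the motion obeys (3), except at the times $\tau_j$, $j\ge0$, defined by

$$\hat s_j=s_j-g^{-1}(v(s_j)),\qquad\hat t_j=\hat s_{j-n}+h,\qquad\tau_j=\hat t_j-\lambda,\qquad\tau_j'=\hat t_j+\lambda.$$

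At time $\tau_j$ we rotate $Z$ to the value

$$Z(\tau_j+)=r_je^{i(\varphi_j+\pi/4-\theta_j)},\qquad r_j=|Z(\tau_j-)|,\qquad\theta_j=\varepsilon^{-2}\min_{\tau_j\le t\le\tau_j'}\int_{\tau_j}^ty\,ds,$$

where $\varphi_j\in(0,\pi)$ is determined by

$$v(\tau_j)-m\big(\pi+\sqrt{2\pi}\,r_j\cos\varphi_j\big)=g(\tau_j-s_{j+1}).\tag{7}$$

Because $y$ is delayed, these quantities depend only on the motion before $\tau_j$.

Let $F(\xi)=\int_{-\infty}^{\xi}e^{-is^2/2}ds$, so that $F(+\infty)=\sqrt{2\pi}\,e^{-i\pi/4}$. Put $R=(ma)^{-1/2}+\sup|F|+1$.

**Lemma 1.** *For every $d\in\mathcal D$ the controlled motion exists for all $t\ge0$, with $|Z|\le R$, $|v|\le C$ and $\hat s_j=s_j+o(1)$. For $t\ge0$ in $[\tau_j',\tau_{j+1}]$,*

$$v(t)=g(t-s_{j+1})+o(1),\qquad\big||Z|^2-(ma)^{-1}\big|\le CL.\tag{8}$$

*Proof.* Suppose that the motion exists up to time $T$ and that, for $t\le T$,

$$|Z|\le R,\qquad |v-V|\le L^2/4\ \text{ whenever }\min_j|t-t_j|\ge L^2.\tag{9}$$

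We derive strictly better bounds for $t\le T$, uniformly in $T$.

By (9), $|\hat t_j-t_j|\le L^2/3$. The second form of (4) gives $|w|\le C$, so $|v|\le C$. The integral of $|v|$ over any interval of length $L$ is therefore at most $CL^2$. The first form of (4) now gives

$$|w-1/(2a)|\le CL.\tag{10}$$

*Step 1. Estimates away from resonance.* Write $P=\operatorname{Re}Z$, $Z_h(t)=Z(t-h)$ and $y_h(t)=y(t-h)$. Let $J\subset[0,T]$ be an interval of length at most $2L$. It contains at most $C$ jumps of $Z,Z_h,y,y_h$, and we subdivide it at these jumps when integrating. Between jumps,

$$\dot P=-\varepsilon^{-1}yQ+O(1),\qquad\dot y=1-ky-m\varepsilon^{-1}\operatorname{Im}Z_h,\qquad\dot y_h=O(\varepsilon^{-1}).$$

If $|y|\ge\sigma$ on $J$, where $0<\sigma\le1$, it follows that

$$Q=-\varepsilon\frac d{dt}\frac Py+\frac{mP\operatorname{Im}Z_h}{y^2}+O(\varepsilon\sigma^{-2}),\qquad\int_JQ\,dt=O\big((\varepsilon+|J|)\sigma^{-2}\big).\tag{11}$$

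Suppose also that $|y_h\pm y|\ge\sigma$. We have $2P\operatorname{Im}Z_h=\operatorname{Im}(X_++X_-)$ with $X_+=ZZ_h$ and $X_-=\bar ZZ_h$. These products satisfy $\dot X_\pm=i\varepsilon^{-2}(y_h\pm y)X_\pm+O(\varepsilon^{-1})$, so

$$\frac{X_\pm}{y^2}=\varepsilon^2\frac d{dt}\frac{X_\pm}{iy^2(y_h\pm y)}+O(\varepsilon\sigma^{-4}).$$

Hence, for a function $G=O(\sigma^{-3})$, which we make continuous by adding constants,

$$Q=-\varepsilon\frac d{dt}\frac Py+\varepsilon^2\dot G+O(\varepsilon\sigma^{-4}),\qquad\int_JQ\,dt=O(\varepsilon\sigma^{-4}).\tag{12}$$

*Step 2. The motion near $s_j$.* Let $J_j=\{|t-s_j|\le3L/16\}$, and suppose that $J_j\subset[0,T]$. Up to an error $CL$, this interval corresponds to $-7/16\le x\le-1/16$. On it $Z$ and $y$ are continuous. By (6) and (9), formula (12) applies with $\sigma=L/20$.

Put $\bar v=v-m\varepsilon P/y+m\varepsilon^2G$. Then $\dot{\bar v}=1-k\bar v+O(\varepsilon)$. The imaginary part of the first equation in (3) gives

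$$\frac Py=\varepsilon^2\frac d{dt}\frac{\operatorname{Im}Z}{y^2}+O(\varepsilon).$$

Thus on $J_j$, with $G_1=m\operatorname{Im}Z/y^2=O(1)$,

$$v=\bar v+\varepsilon^3\dot G_1+O(\varepsilon^2),\qquad v=g(t-\hat s_j)+O(\varepsilon),\qquad\bar v=v+O(\varepsilon).\tag{13}$$

For $j<0$ the same formulas hold with $\bar v=v$ and $G_1=0$.

*Step 3. Passage through resonance.* Let $j\ge0$. On $[t_j-L^2,\tau_j]$ and $[\tau_j',t_j+L^2]$ we have $|y|\ge\lambda/2$ by (13), and $|y_h\pm y|\ge L/5$ by (6) and (9). By (12), the integral of $Q$ over any subinterval is $O(\lambda)$.

Consequently $|v-L/4|\le CL^2$ on the first of these intervals. By (10), $|r_j^2-(ma)^{-1}|\le CL$. Equation (7) then prescribes a value of $\cos\varphi_j$ within $CL$ of $-\sqrt{\pi ma/2}$. Since $m<2/(\pi a)$, the angle $\varphi_j$ exists and is bounded away from $0$ and $\pi$.

On $[\tau_j,\tau_j']$ put $\Theta(t)=\int_{\tau_j}^t(\varepsilon^{-2}y+\frac A2\varepsilon^2|Z|^2)\,ds$. Variation of constants gives

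$$Z(t)=e^{-a(t-\tau_j)+i\Theta(t)}\Big[Z(\tau_j+)+\frac i\varepsilon\int_{\tau_j}^te^{a(s-\tau_j)-i\Theta(s)}ds\Big].$$

Here $t-h\in J_{j-n}$. So (13) gives $\Theta=\varepsilon^{-2}\phi+\psi+O(\varepsilon)$, where

$$\phi(t)=\int_{\tau_j}^t\bar v(s-h)\,ds,\qquad\ddot\phi=1+O(\lambda),\qquad\psi(\tau_j)=0,\qquad\dot\psi=O(1).$$

The function $\phi$ has a single critical point $t^*=\hat t_j+O(\varepsilon)$, and $\varepsilon^{-2}\phi(t^*)=\theta_j+O(\lambda)$.

Dropping the term $O(\varepsilon)$ from $\Theta$ changes the bracket by $O(\lambda)$. After that, the region $|s-t^*|>U\varepsilon$ contributes $O(1/U)$, by one integration by parts and the monotonicity of $\dot\phi$. On the rest, the integrand equals

$$e^{-i\theta_j-i(s-t^*)^2/(2\varepsilon^2)}\big(1+O(\lambda U^2)\big).$$

Taking $U=\lambda^{-1/4}$ and $\xi=(t-t^*)/\varepsilon$, we obtain

$$Z(t)=e^{i(\Theta(t)-\theta_j)}\big[r_je^{i(\varphi_j+\pi/4)}+iF(\xi)\big]+O(\varepsilon^{1/20}).\tag{14}$$

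On this interval $w$ changes by $O(\lambda)$. Therefore

$$v(t)=Y(\xi)+O(\varepsilon^{1/20}),\qquad Y=v(\tau_j)-\tfrac m2\big(|\zeta|^2-r_j^2\big),\tag{15}$$

where $\zeta=e^{i\xi^2/2}[r_je^{i(\varphi_j+\pi/4)}+iF(\xi)]$. By (7), $Y(+\infty)=g(\tau_j-s_{j+1})$. Hence

$$v(\tau_j')=g(\tau_j'-s_{j+1})+o(1).\tag{16}$$

This estimate does not inherit errors from earlier teeth. It also gives $|v+3L/4|\le CL^2$ on $[\tau_j',t_j+L^2]$.

*Step 4. The rest of a tooth.* We claim that $\int_JQ\,dt=o(1)$ for every interval $J\subset[\tau_j',\tau_{j+1}]\cap[0,T]$.

By (9) and Step 3, the expressions (6) describe $y$ and $y_h$ to within $CL^2$, once their jumps are replaced by the transition intervals $[\tau_i,\tau_i']+h$ and $[\tau_i,\tau_i']+2h$. Outside these intervals:

- $|y_h-y|\ge L/5$;
- $y$ is small only near $x=0$, where (13) gives $|y|\ge\lambda/2$ on $J$;
- $y_h+y$ is small only near $x=1/8$.

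For $|x-1/8|\le1/20$ we have $t-h\in J_{j-n}$ and $t-2h\in J_{j-2n}$. There (13) gives

$$y+y_h=g(t-\hat t_j)+g(t-h-\hat t_{j-n})+O(\varepsilon).$$

The main term has derivative at least $1$, so $|y+y_h|\ge\lambda/2$ outside an interval of length $2\lambda$.

Thus (12), with $\sigma=\lambda/2$, gives a contribution $O(\lambda)$ outside three intervals of length $2\lambda$. These lie at $x\approx1/8$, $1/4$ and $1/2$. On the first and third, $|y|\ge L/10$, and (11) gives $O(\lambda)$. The same holds on the second, $[\tau_i,\tau_i']+h$, if $i<0$.

If $i\ge0$, then on the second interval $y$ is given by (15), shifted by $h$, and it passes through zero. From $\zeta'=i\xi\zeta+i$ and $Y'=-m\operatorname{Im}\zeta$ we find

$$\xi Y'''-Y''+\xi^3Y'=m.$$

Since $F$ approaches its limits at the rate $C/|\xi|$, we have $|Y|\ge L/10$ for $|\xi|\ge C/L$. For $|\xi|\le C/L$, the first four derivatives of $Y$ are $O(1)$, and the identity gives $\max(|Y'|,|Y''|,|Y'''|)\ge L^3/C$. This range therefore splits into $O(1)$ intervals, on each of which one of these three derivatives has modulus at least $L^3/C$.

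If $|Y^{(l)}|\ge b$ on an interval, the set $\{|Y|\le2\sigma\}$ has at most $l$ components there, of total length at most $C(\sigma/b)^{1/l}$. Take $\sigma=\varepsilon^{1/30}$. The whole set $\{|Y|\le2\sigma\}$ then consists of $O(1)$ intervals of total length $O(\sigma^{1/3})$. Since $Q\,dt=\operatorname{Im}Z\,d\xi$, it contributes $O(\sigma^{1/3})$. On its complement $|y|\ge\sigma$, and (11) gives $O(\lambda\sigma^{-2})$. The claim follows.

*Step 5. Continuation.* Integrate $\dot v=1-kv-mQ$, starting from (16), or from $v(0)=V(0)$ when $j=-1$. Step 4 gives the first estimate in (8), and (10) gives the second. Together with (14), they show that $|Z|\le R-1/2$, and that $v-V=o(1)$ whenever $\min_j|t-t_j|\ge L^2/2$.

These bounds strictly improve (9), and each rotation is defined by Step 3. So the motion continues for all time. Finally, $v(s_j)=o(1)$ gives $\hat s_j=s_j+o(1)$. ∎

*Removing the rotations.* By (14),

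$$Z(\tau_j')=e^{i(\Theta(\tau_j')-\theta_j+\pi/4)}\big(r_je^{i\varphi_j}+\sqrt{2\pi}+o(1)\big).$$

The last factor lies in the upper half-plane. Taking its argument in $(0,\pi)$ fixes a real value of $\arg Z(\tau_j')$. Continue this branch along $[\tau_j',\tau_{j+1})$, where $Z\neq0$ by (8), and put

$$\Omega_j=\arg Z(\tau_{j+1}-)-\big(\varphi_{j+1}+\pi/4-\theta_{j+1}\big),\qquad j\ge0.$$

By induction on $j$, each $\Omega_j$ is a continuous function of finitely many coordinates of $d$. If all $\Omega_j$ belong to $2\pi\mathbb Z$, the controlled motion is an exact solution of (3) for $t>\tau_0$.

Let $\Psi_j$ be the minimum of $\int_0^tv\,ds$ over $t\in J_j$. By (13), it is attained in $|t-\hat s_j|\le\lambda$. On $[\tau_j',\tau_{j+1})$ we have $\frac d{dt}\arg Z=\varepsilon^{-2}y+O(\varepsilon^{-1})$. The definition of $\theta_j$ therefore gives

$$\varepsilon^2\Omega_{j+n}=\Psi_{j+1}-\Psi_j+O(\varepsilon),\qquad j\ge-n.\tag{17}$$

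By Lemma 1, $\Psi_{j+1}-\Psi_j=S_j(d)+o(1)$, where $S_j(d)=\int_{s_j}^{s_{j+1}}V\,dt$. Put $S_*=S_j(0)$.

**Lemma 2.** *Let $(I_j)_{j\ge0}$ be any sequence of integers with $|2\pi\varepsilon^2I_j-S_*|\le\eta^2$. Then there is $d\in\mathcal D$ such that $\Omega_j=2\pi I_j$ for all $j\ge0$.*

*Proof.* Let $\Gamma'=g$. By (5),

$$S_j=\Gamma(L/4-\Sigma_j)-\Gamma(-3L/4-\Sigma_j-d_j).$$

Hence

$$|S_j-S_*+\ell(\mathcal Td)_j|\le Cn^2\eta^2,\qquad(\mathcal Td)_j=\kappa d_j+d_{j-1}+\dots+d_{j-n},\tag{18}$$

where $\ell=g(L/4)-g(-3L/4)$ and $\kappa=-g(-3L/4)/\ell$. As $L\to0$ we have $\ell/L\to1$ and $\kappa\to3/4$.

The symbol $f(\vartheta)=\kappa+e^{i\vartheta}+\dots+e^{in\vartheta}$ of $\mathcal T$ satisfies

$$|(1-e^{i\vartheta})f|=\big|\kappa+(1-\kappa)e^{i\vartheta}-e^{i(n+1)\vartheta}\big|\ge\tfrac12\kappa(1-\kappa)|1-e^{i\vartheta}|^2.$$

Also $\operatorname{Re}f\ge\kappa$ for $|\vartheta|\le1/n$. So $|1/f|\le Cn$ and $|(1/f)'|\le Cn^4$. It follows that $\mathcal T^{-1}$ is convolution with a kernel whose $\ell^1$ norm is at most $Cn^4$.

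Define the residual $e(d)$ by

$$e_j=\varepsilon^2(\Omega_{j+n}-2\pi I_{j+n})\quad(j\ge-n),\qquad e_j=S_j-S_*\quad(j<-n).$$

By (17) and (18), $\|e(d)+\ell\mathcal Td\|_\infty\le Cn^2\eta^2$. The values of the map

$$d\mapsto d+\ell^{-1}\mathcal T^{-1}e(d)$$

therefore have norm at most $CK^7\eta^2\le\eta$. This map sends the convex set $\mathcal D$ into itself. It is continuous in the product topology, in which $\mathcal D$ is compact. The Schauder–Tychonoff theorem gives a fixed point, and there $e(d)=0$. ∎

*Proof of Theorem 1(i).* In Lemma 2, allow only integers divisible by $\lceil\varepsilon^{-4/3}\rceil$. At least $\varepsilon^{-1/2}=N^{1/4}$ values remain for each $I_j$. Choose one solution for each such sequence.

Let $\mathcal K$ be the closure of the set of states of these solutions at times $t\ge h$. It is forward invariant. It is compact by the Arzelà–Ascoli theorem, because $|Z|\le R$, $|v|\le C$ and $|\dot v|\le C/\varepsilon$. Let $\Phi$ be the time-$h$ map of (3).

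We first bound the entropy of $\Phi$ from below. Suppose that two of the solutions satisfy $|v-\tilde v|\le\varepsilon$ on $[0,T]$. We claim that $|s_j-\tilde s_j|\le\eta$ for all $j\ge0$ with $s_j\le T$. This holds for $j=0$. If it holds for $j$, then $|s_{j+1}-\tilde s_{j+1}|\le3\eta$. Applying (8) to both solutions at $t=s_{j+1}$ gives $g(s_{j+1}-\tilde s_{j+1})=o(1)$, which completes the induction.

Thus $\Psi_j$ and $\tilde\Psi_j$ are minima over the common interval $|t-s_j|\le L/8$. If $j\ge0$ and $s_{j+2}\le T$, the increments $\Psi_{j+1}-\Psi_j$ of the two solutions differ by $O(\varepsilon)$. By (17), $I_{j+n}-\tilde I_{j+n}=O(\varepsilon^{-1})$, so these two integers coincide.

Take $T=lh$ and note that $h\ge n(L+\eta)$. We obtain at least $N^{(nl-3)/4}$ solutions whose components $v$ are pairwise more than $\varepsilon$ apart in $C[0,lh]$. Their states at time $h$ form an $(l,\varepsilon)$-separated set for $\Phi$. Therefore

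$$h_{\rm top}(\Phi|_{\mathcal K})\ge\tfrac n4\log N.$$

By the variational principle, there is an ergodic $\Phi$-invariant measure $\nu$ on $\mathcal K$ with entropy $h_\nu\ge\frac n5\log N$.

Next we bound the expansion from above. For two solutions in $\mathcal K$, the large rotation term does not change the modulus of their difference, so

$$\frac d{dt}|Z-\tilde Z|\le(-a+C\varepsilon^2)|Z-\tilde Z|+R\varepsilon^{-2}|y-\tilde y|.$$

On $[0,h]$ the function $y-\tilde y$ is part of the initial data. This inequality and the equation for $v$ show that $\Phi|_{\mathcal K}$ has Lipschitz constant at most $C\varepsilon^{-3}\le N^2$. The same computation for the variational equation gives $\|D\Phi\|\le N^2$ on $\mathcal K$.

We now use Ruelle's inequality in the form proved by Thieullen [15]. It concerns a $C^1$ map of a Banach space with compact derivative and an ergodic measure on a compact invariant set. It states that the entropy is at most the sum of the positive Lyapunov exponents. The map $\Phi$ satisfies these hypotheses, and each of its exponents is at most $2\log N$. So the number of positive exponents is at least

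$$\frac{h_\nu}{2\log N}\ge\frac n{10}\ge hN^{2\gamma}.$$

They are also exponents of the full system, whose linearization splits along $z_2=0$.

For the dimension, let $B_l(X,r)$ be the set of points of $\mathcal K$ whose first $l$ iterates stay within $r$ of those of $X$. The Brin–Katok formula [16] states that, for $\nu$-almost every $X$,

$$\lim_{r\to0}\liminf_{l\to\infty}\big(-l^{-1}\log\nu(B_l(X,r))\big)=h_\nu.$$

The set $B_l(X,r)$ contains the ball of radius $rN^{-2l}$ in $\mathcal K$. Hence the lower pointwise dimension of $\nu$, and with it the Hausdorff dimension, is at least $h_\nu/(2\log N)$.

Finally, $\nu$ and its image under the time-$t$ map are factors of each other. They have equal entropy and so obey the same bounds. The average of these images over $0\le t\le h$ is the required ergodic measure of the semiflow. Its support is compact and invariant, and therefore lies in the global attractor. ∎

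*Proof of Theorem 1(ii).* Let $h=0$ and $k=2a$. By (2), $b=\beta+\mu E/2$ satisfies $\dot b=N-2ab$. On any $\omega$-limit set we therefore have $b=b_0=N/(2a)$ and $E\le a^{-2}$.

On such a set, $(z_1,z_2)$ obeys a Hamiltonian system with added damping $-az_j$, as in [2]. Up to sign, the Hamiltonian is

$$W=\tfrac{\mu-A}8E^2-\tfrac B2M^2-\tfrac{b_0}2E-p_1.$$

Hence

$$\dot W=-a(4W+b_0E+3p_1)\le-4aW+3,$$

and $W\le3/(4a)$ on the $\omega$-limit set. Since $|M|\le E/2$, this gives $(\mu-A-|B|)E^2\le CN$, that is, $E\le CN^{-1/2}$.

Along every trajectory $\frac d{dt}|z_2|^2\le(-2a+|B|E)|z_2|^2$. For large $N$ it follows that $z_2\to0$. Thus $z_1$ solves an asymptotically autonomous planar equation with limit

$$\dot z=\big[-a+i\big(b_0+\tfrac{A-\mu}2|z|^2\big)\big]z+i.$$

The limit equation has at most three equilibria. By Thieme's trichotomy [17], the $\omega$-limit set of $z_1$ is one equilibrium, or else contains a periodic orbit or a cyclic chain of equilibria of the limit equation. Either of the last two would bound an invariant region of finite positive area. This is impossible, because the divergence equals $-2a$. So $z_1$, and then $\beta$, converge. ∎

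**4. The second mechanism of chaotization.** Consider a three-parameter family of vector fields in $\mathbb R^3$ that unfolds an equilibrium whose linear part is a nilpotent Jordan block of size three. Its normal form is

$$X'''=\lambda_1+\lambda_2X'+\lambda_3X''+b_1X^2+b_2XX'+\cdots.\tag{19}$$

The family is generic if $b_1b_2\neq0$ and $(\lambda_1,\lambda_2,\lambda_3)$ are local coordinates in parameter space. Every generic family has Shilnikov homoclinic orbits and strange attractors arbitrarily close to the singular point, at parameters arbitrarily close to the singular value. This result is due to Ibáñez and Rodríguez [18] and Barrientos, Ibáñez and Rodríguez [19], and it relies on [20]. As in [21], we apply it on a centre manifold.

*Proof of Theorem 2.* Put $\Delta=\beta+AE/2$. The equilibria with $z_2=0$ are given by

$$z_1=\frac i{a-i\Delta},\qquad E=\frac1{a^2+\Delta^2},\qquad N=H(\Delta):=k\Delta+\Big(\mu a-\frac{kA}2\Big)E.\tag{20}$$

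Perturbations of $z_2$ have characteristic equation $(s+a)^2+\Delta(\Delta+BE)=0$. For $\Delta<0$ and $B\le0$, both roots have real part $-a$. Perturbations of $(z_1,\beta)$ have characteristic function

$$\mathcal F(s)=(s+k)(s^2+2as-D)-\mu E\Delta(s+2a)e^{-sh},\qquad D=-AE\Delta-a^2-\Delta^2.$$

Note that $H'(\Delta)=E\mathcal F(0)$.

For $\Delta\le-a$, the function $D$ has negative derivative with respect to $|\Delta|$ and decreases from $A/(2a)-2a^2$ to $-\infty$. By hypothesis there is a unique $\Delta<-a$ with $D=2a/u$. Choose

$$x=\sqrt{c^2-h^2/4}-\frac h2>0,\qquad k=\frac1x,\qquad\mu=\frac{kD}{2aE|\Delta|}>0,$$

and $N=H(\Delta)=k\Delta-k/(2E|\Delta|)<0$. Then $-\mathcal F/(kD)$ equals

$$\chi(s)=\Pi(s)-(1+cs)e^{-sh},\qquad\Pi(s)=(1+xs)(1-us-cus^2).$$

Its Taylor coefficients at zero are $\chi_0=0$ and

$$\begin{aligned}\chi_1&=x-u-c+h,&\chi_2&=-(c+x)u+ch-h^2/2,\\ \chi_3&=-xcu-ch^2/2+h^3/6,&\chi_4&=ch^3/6-h^4/24.\end{aligned}$$

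Substitution gives $\chi_1=\chi_2=0$, while $\chi_3<0<\chi_4$. So zero is a triple root. By (20), a vector in the kernel of the linearization is determined by its variation of $\Delta$. Hence there is a single Jordan block.

We show that all other roots lie in the left half-plane. Since $x^2+2cu+u^2=c^2$, for $\omega\neq0$ we have

$$|\Pi(i\omega)|^2=(1+x^2\omega^2)\big(1+(2cu+u^2)\omega^2+c^2u^2\omega^4\big)>1+c^2\omega^2.$$

So there are no other imaginary roots. The polynomial $\Pi$ has exactly one zero with $\operatorname{Re}s>0$. By Rouché's theorem, so does $\Pi-\vartheta(1+cs)e^{-sh}$ for $0<\vartheta<1$. This function is positive at $s=0$, whereas $\chi(s)<0$ for small $s>0$. Its unique zero in the right half-plane therefore tends to $0$ as $\vartheta\to1$. By Hurwitz's theorem, $\chi$ has no zeros with $\operatorname{Re}s>0$.

Thus (1) has a three-dimensional local centre manifold, of any prescribed finite smoothness, which attracts with asymptotic phase [14]. It remains to check that the family with parameters $(N,k,\mu)$ is generic.

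First, $H'=0$ forces $\mu a\neq kA/2$. Since $3\Delta^2\neq a^2$, we get $H''\neq0$. So (20) has a nondegenerate fold unfolded by $N$. In (19) this means $b_1\neq0$ and $\partial\lambda_1/\partial N\neq0$.

Second, the fold surface $\lambda_1=0$ has local coordinates $(k,\Delta)$, and hence also $(x,u)=(1/k,2a/D)$. The formulas for $\chi_1,\chi_2$ hold on this whole surface, and

$$\det\frac{\partial(\chi_1,\chi_2)}{\partial(x,u)}=-(c+x+u)\neq0.$$

Near $s=0$, the function $\mathcal F$ is a nonvanishing factor times the characteristic polynomial $s^3+a_2s^2+a_1s+a_0$ of (19). It follows that $(\lambda_2,\lambda_3)$ are coordinates on the fold surface.

Third, fix $k,\mu$ and move along the curve of equilibria $N=H(\Delta)$. The parameters change only at second order, so $b_2/(2b_1)=a_1'/a_0'$, with derivatives taken in $\Delta$. Direct differentiation gives

$$\frac{\partial}{\partial\Delta}\frac{\mathcal F}{E\Delta}=\frac{s+k}{\Delta^2}\Big[(s^2+2as)(\Delta^2-a^2)+(a^2+\Delta^2)(3\Delta^2-a^2)\Big].$$

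Comparing this with the derivative of the factorization, we find

$$\frac{a_1'}{a_0'}=x+\frac{2a(\Delta^2-a^2)}{(a^2+\Delta^2)(3\Delta^2-a^2)}-\frac{\chi_4}{\chi_3}>0.$$

So $b_2\neq0$, and the family is generic. The centre manifold therefore contains strange attractors at arbitrarily close parameter values. By the asymptotic phase property, their basins have nonempty interior in the full phase space.

Now remove the delay, keeping the singular values of $(N,k,\mu)$. The characteristic function becomes

$$\Pi(s)-(1+cs)=-s\big(h+(c+x)us+xcus^2\big).$$

It has a simple zero root and two roots in the left half-plane. The undelayed system thus has a one-dimensional attracting centre manifold. For all nearby parameters, every trajectory that stays in a fixed small neighbourhood of the equilibrium tends to an equilibrium. ∎

We end with a consequence for the two approximations in [6]. There the fifth-order model is found adequate for small delays at one set of parameters. Theorem 1 shows that this conclusion cannot hold uniformly in the motor parameters. At any fixed $h>0$, however small, a system of ordinary differential equations reproducing the regimes of Section 3 must have order at least $hN^{2\gamma}$. For large $N$ this excludes the Taylor model and every chain model of fixed length.
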